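\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[all]{xy}

\newcommand{\Ad}{\mathcal{A}_d}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfi}{\bfseries\itshape}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\paragraph}[1]{\vspace*{0.1in}\noindent\textbf{#1}}

\title{A Fiberwise Proof of the Equivalent Representations of a Discrete Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A discrete connection on a principal bundle can be described by a horizontal space, a group-valued $1$-form, a horizontal lift, a left or a right splitting of the discrete Atiyah sequence, or an isomorphism of the reduced pair groupoid with a fiber product. The equivalence of these descriptions is the main result of Leok, Marsden, and Weinstein. A short proof is given that treats all six at once. Over a pair of shapes, each description is determined by one arbitrary group element, and all six attach the same horizontal set to that element. The bijections, their smoothness, and the conversion formulas are read from a single table. The equivariance that must be required of the $1$-form is identified, and the higher-order isomorphism is derived.
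\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

When a mechanical system has a symmetry group $G$, a connection on the bundle $Q\to S=Q/G$ separates a velocity into a change of shape and a motion along the group. Discrete mechanics works with pairs of configurations in place of velocities, and the same separation is then provided by a discrete connection.

\paragraph{Representations of a Discrete Connection.}
Discrete connections were introduced by \citet{LeMaWe2005}. The main result of that paper, which occupies its \S\S4.3--4.9, is that horizontal spaces, connection $1$-forms, horizontal lifts, and the two kinds of splitting of the discrete Atiyah sequence are equivalent data, and that they identify $(Q\times Q)/G$ with $(S\times S)\oplus\tilde G$ over the domain of the connection. We state this as Theorem~\ref{thm:main}, for every Lie group, principal bundle, and domain.

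Two conditions that the original text uses without listing them as axioms are made explicit here. These are the equivariance of the $1$-form in each argument separately, and the horizontality of the diagonal. The first is not a consequence of the listed axioms, and the result is false without it. In \S\ref{subsec:axioms}, we show this, and also prove the correspondences that do not need it.

\paragraph{Earlier Work.}
The known proofs compare the representations two at a time. \citet{FeZu2013} gave precise definitions, and proved the equivalence of horizontal submanifolds, $1$-forms, and lifts (their Theorems 3.6 and 4.6), using the regular value theorem, explicit local inverses, and the division map of the bundle. The isomorphism is constructed, for affine discrete connections, in \citet{FeToZu2010}. Splittings of the discrete Atiyah sequence are the subject of \citet{FeJuZu2022}, for which we rely on the summary in \citet[\S2.2]{FeKo2025}. Earlier, \citet[Proposition 1]{Kock2000} gave a short algebraic proof, in the setting of synthetic differential geometry, of the correspondence between $1$-forms and sections of the gauge groupoid. It consists of a conversion in each direction, an equivariance check for one, and two independence-of-choice checks for the other.

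\paragraph{Approach.}
Each pairwise comparison requires one to define a conversion, and to verify that it is well-defined, respects the axioms, preserves smoothness, and has an inverse. We do not construct any conversions. Instead, we declare that two objects correspond when they have the same horizontal set. This relation involves no choices, so it can be examined over one pair of shapes at a time, in any convenient coordinates. There, each object is found by evaluating it at the identity. No transition functions, descent arguments, or transversality are needed, and no result of the papers above is used.

The ingredients are not new. The group element in our table is the inverse of the local representation $A(x_0,x_1)$ of \citet{LeMaWe2005}, and \citet{FeZu2013} observed that this function describes every discrete connection on a trivial bundle. That an equivariant map on a free orbit is determined by one arbitrary value is classical, and underlies the description of reductions of the structure group in \citet[Chapter I]{KoNo1963}. Our contribution is a proof of the whole theorem from this observation alone.

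\section{Bundles and the Discrete Atiyah Sequence}\label{sec:bundles}

We begin by recalling the spaces that appear in the theorem, and their standard coordinates. Throughout, $\pi:Q\to S$ is a smooth left principal $G$-bundle, and $e$ is the identity of $G$. Thus, $\pi$ has local sections $s$, and each of them gives a trivialization $(x,g)\mapsto g\,s(x)$.\footnote{This also holds if one assumes only that the action is free and that $\pi$ is a submersion. The map $(x,g)\mapsto g\,s(x)$ is then a bijective immersion of second countable manifolds, and hence a diffeomorphism.}

\paragraph{Domain.}
Fix an open set $U\subset S\times S$ that contains the diagonal; $U=S\times S$ is allowed. Let
\[
P=\{(q_0,q_1)\mid(\pi q_0,\pi q_1)\in U\},\qquad
P'=\{(q_0,x_1)\mid(\pi q_0,x_1)\in U\}.
\]
The group acts diagonally on $P$. The {\bfi vertical pairs} are $i_q(g)=(q,gq)$, and they are composed with other pairs by the rule $i_{q_0}(g)\cdot(q_0,q_1)=(q_0,gq_1)$.

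\paragraph{Discrete Atiyah Sequence.}
Let $\tilde G=(Q\times G)/G$, where $k(q,g)=(kq,kgk^{-1})$. Square brackets denote orbits. The {\bfi discrete Atiyah sequence} is
\[
\tilde G\xrightarrow{\ i\ }P/G\xrightarrow{\ \rho\ }U,\qquad
i[q,g]=[q,gq],\qquad \rho[q_0,q_1]=(\pi q_0,\pi q_1).
\]
We regard all three spaces as lying over $S$, through the first component. The fibers of $\tilde G$ are groups, with identity $1=[q,e]$, and they act on $P/G$ by vertical composition,
\[
[q,g][q,g']=[q,gg'],\qquad [q_0,g]\cdot[q_0,q_1]=[q_0,gq_1].
\]
These rules do not depend on representatives, since $(kgk^{-1})(kg'k^{-1})=kgg'k^{-1}$ and $(kgk^{-1})kq_1=kgq_1$. Finally, let
\[
U\oplus\tilde G=\{(x,\gamma)\mid x=(x_0,x_1)\in U,\ \gamma\in\tilde G_{x_0}\}.
\]
This space has projections $\pr_U$ and $\pr_{\tilde G}$, and inclusions $i_1(\gamma)=((x_0,x_0),\gamma)$ and $i_2(x)=(x,1)$. The bundle $\tilde G$ acts on it by left multiplication of $\gamma$.

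\paragraph{Coordinates on the Fibers.}
Given $x=(x_0,x_1)\in U$, choose a {\bfi reference pair} $(r_0,r_1)\in P$ over $x$. Since $G$ acts simply transitively on the fibers of $Q$, we obtain bijections
\begin{equation}\label{eq:coords}
\begin{aligned}
G\times G&\to P_x, & (g_0,g_1)&\mapsto(g_0r_0,g_1r_1),\qquad &
G&\to(P/G)_x, & u&\mapsto[r_0,ur_1],\\
G&\to P'_x, & g_0&\mapsto(g_0r_0,x_1), &
G&\to\tilde G_{x_0}, & v&\mapsto[r_0,v].
\end{aligned}
\end{equation}
The last of these also identifies the fiber of $U\oplus\tilde G$ over $x$ with $G$. In these coordinates, the quotient map $P\to P/G$ is $(g_0,g_1)\mapsto g_0^{-1}g_1$, and every action of $G$ or $\tilde G$ on these fibers is by left multiplication. If $r_j=s_j(x_j)$ for local sections $s_0,s_1$, then \eqref{eq:coords} gives the usual smooth bundle charts.

\section{Discrete Connections}\label{sec:connections}

In this section, we list the six representations, prove that they are equivalent, and then examine the axioms.

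\subsection{Representations of a Discrete Connection}
Each representation is subject to an algebraic condition, a normalization along the diagonal, and smoothness. Each also singles out a subset of $P$, which we call its {\bfi horizontal set}.

\begin{definition}\label{def:six}
The following objects are defined on the domain $U$.
\begin{enumerate}
\item A \textbf{discrete connection} is a $G$-invariant subset $\Hor\subset P$, such that every $(q_0,q_1)\in P$ factors uniquely as
\[
(q_0,q_1)=\ver(q_0,q_1)\cdot\hor(q_0,q_1),
\]
with the first factor vertical and the second in $\Hor$. The map $\hor$ is required to be smooth. The normalization is $(q,q)\in\Hor$, and the horizontal set is $\Hor$ itself.

\item A \textbf{discrete connection $1$-form} is a smooth map $\Ad:P\to G$, with
\begin{equation}\label{eq:biequivariance}
\Ad(g_0q_0,g_1q_1)=g_1\Ad(q_0,q_1)g_0^{-1}.
\end{equation}
The normalization is $\Ad(q,gq)=g$, and the horizontal set is $\Ad^{-1}(e)$.

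\item A \textbf{discrete horizontal lift} is a smooth map $h:P'\to P$, with $h(q_0,x_1)\in\{q_0\}\times\pi^{-1}(x_1)$ and $h(gq_0,x_1)=g\,h(q_0,x_1)$. The normalization is $h(q,\pi q)=(q,q)$, and the horizontal set is the image of $h$.

\item A \textbf{left splitting} is a smooth map $\varphi:P/G\to\tilde G$ over $S$ that commutes with the action of $\tilde G$. The normalization is $\varphi\circ i=1_{\tilde G}$, and the horizontal set is $\{p\mid\varphi[p]=1\}$.

\item A \textbf{right splitting} is a smooth map $\sigma:U\to P/G$, with $\rho\circ\sigma=1_U$. The normalization is $\sigma(\pi q,\pi q)=[q,q]$, and the horizontal set is $\{p\mid[p]\in\sigma(U)\}$.

\item A \textbf{product decomposition} is a smooth map $\alpha:P/G\to U\oplus\tilde G$ over $U$ that commutes with the action of $\tilde G$. The normalization is $\alpha\circ i=i_1$, and the horizontal set is $\{p\mid\alpha[p]\in i_2(U)\}$.
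\end{enumerate}
\end{definition}

\subsection{Equivalence of the Representations}

\begin{theorem}\label{thm:main}
An object of any of the six types has the same horizontal set as exactly one object of each other type. For objects that correspond in this way, and for $(q_0,q_1)\in P$ over $x=(x_0,x_1)$, we have, with $g=\Ad(q_0,q_1)$,
\begin{equation}\label{eq:formulas}
\begin{aligned}
\ver(q_0,q_1)&=i_{q_0}(g), & \hor(q_0,q_1)&=(q_0,g^{-1}q_1)=h(q_0,x_1),\\
\varphi[q_0,q_1]&=[q_0,g], & \sigma(x)&=[h(q_0,x_1)],\\
\alpha[q_0,q_1]&=(x,[q_0,g]),\qquad & \alpha^{-1}(x,\gamma)&=\gamma\cdot\sigma(x).
\end{aligned}
\end{equation}
In particular, $\alpha$ is a bundle isomorphism, and it identifies the two split sequences
\[
\xymatrix@C=3.5pc{
\tilde G\ar@{=}[d]\ar@<0.5ex>[r]^{i} &
P/G\ar[d]^{\alpha}\ar@<0.5ex>[r]^{\rho}\ar@<0.5ex>@{-->}[l]^{\varphi} &
U\ar@{=}[d]\ar@<0.5ex>@{-->}[l]^{\sigma}\\
\tilde G\ar@<0.5ex>[r]^{i_1} &
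U\oplus\tilde G\ar@<0.5ex>[r]^{\pr_U}\ar@<0.5ex>@{-->}[l]^{\pr_{\tilde G}} &
U\ar@<0.5ex>@{-->}[l]^{i_2}
}
\]
\end{theorem}

\begin{proof}
Set aside normalization and smoothness for the moment. The remaining conditions concern one $x\in U$ at a time, so fix $x$ and use the coordinates \eqref{eq:coords}. Each object has a value at the identity, which defines an element $c\in G$, and equivariance gives all of its other values:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{value at the identity} & \text{general value}\\ \hline
(1) & \hor(e,e)=(e,c) & \hor(g_0,g_1)=(g_0,g_0c)\\
(2) & \Ad(e,e)=c^{-1} & \Ad(g_0,g_1)=g_1c^{-1}g_0^{-1}\\
(3) & h(e)=(e,c) & h(g_0)=(g_0,g_0c)\\
(4) & \varphi(e)=c^{-1} & \varphi(u)=uc^{-1}\\
(5) & \sigma(x)=c & \sigma(x)=c\\
(6) & \alpha(e)=c^{-1} & \alpha(u)=uc^{-1}
\end{array}
\]
In row (1), unique factorization says that $\Hor$ contains exactly one pair with first entry $g_0$, and by invariance this pair is $g_0(e,c)$. Conversely, for any $c\in G$, the last column satisfies the algebraic conditions, since left and right multiplication commute. Recalling that $u=g_0^{-1}g_1$, we see that the horizontal set is the same in every row,
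\[
\{(g_0,g_1)\mid g_1=g_0c\},
\]
and that it determines $c$. Therefore, having the same horizontal set is a bijection between any two types, over each $x$, and hence over $U$. This relation does not mention the reference pair, which we are now free to choose in three different ways.

\emph{Normalization.} If $x_0=x_1$, take $r_0=r_1$. Then $i$ and $i_1$ are the identity map of $G$, and each of the six normalizations reads $c=e$. So, corresponding objects are normalized together.

\emph{Smoothness.} Take $r_j=s_j(x_j)$ for local sections $s_j$, so that $c$ is a function of $x$. If an object is smooth, so is $c$, by the middle column. If $c$ is smooth, so are all six objects, by the last column, and so is $\alpha^{-1}:v\mapsto vc$.

\emph{Formulas.} Given $(q_0,q_1)$, take $(r_0,r_1)=\hor(q_0,q_1)$. Then $c=e$, and $(q_0,q_1)$ has coordinates $(e,g)$, where $\ver(q_0,q_1)=i_{q_0}(g)$. The table now says that $\Ad(e,g)=g$, $h(e)=(e,e)$, and $\sigma(x)=e$, and that $\varphi$ and $\alpha$ are the identity map of $G$. This is \eqref{eq:formulas}, and it gives $\pr_{\tilde G}\circ\alpha=\varphi$ and $\alpha\circ\sigma=i_2$. The other two squares commute by the definition of $\alpha$.
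\end{proof}

\begin{remark}
By \eqref{eq:formulas}, the maps $\hor$ and $\ver$ are both smooth and $G$-equivariant. Written out, the inverse of $\alpha$ is $(x,[q_0,g])\mapsto[i_{q_0}(g)\cdot h(q_0,x_1)]$, which is the formula in \citet[\S4.8]{LeMaWe2005}.
\end{remark}

\begin{remark}
\citet{FeZu2013} define a discrete connection as an invariant submanifold, containing the diagonal, that $1_Q\times\pi$ maps diffeomorphically onto an open set. When that open set is $P'$, the inverse diffeomorphism is a lift in the sense of Definition~\ref{def:six}. Conversely, the image of a lift is such a submanifold, being the image of a smooth section of $P\to P'$. The theorem therefore covers their definition as well.
\end{remark}

\subsection{The Role of the Axioms}\label{subsec:axioms}
The normalization cannot be omitted for lifts or right splittings, since the table shows that it is equivalent to $\Ad(q,gq)=g$. The equivariance condition requires more discussion. The properties of a $1$-form that are listed in \citet[\S4.4]{LeMaWe2005} are
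\begin{equation}\label{eq:weak}
\Ad(kq_0,kq_1)=k\Ad(q_0,q_1)k^{-1},\qquad \Ad(q,gq)=g.
\end{equation}
The identity \eqref{eq:biequivariance} is stated later in that subsection, and is used from then on. We call a smooth map $P\to G$ that satisfies \eqref{eq:weak} a {\bfi weak $1$-form}.

\begin{example}
Let $G=(\RR,+)$ act on the second factor of $Q=\RR\times\RR$, and put
\[
\Ad((x_0,g_0),(x_1,g_1))=u+t^2u^2,\qquad t=x_1-x_0,\quad u=g_1-g_0.
\]
This is a weak $1$-form. For every $t\neq0$, it vanishes at both $u=0$ and $u=-1/t^2$. Hence, on any neighborhood $U$ of the diagonal, horizontal lifts are not unique, and the map $\alpha$ given by \eqref{eq:formulas} is not injective.
\end{example}

The next proposition recovers the original correspondences that hold for weak $1$-forms. It also shows that \eqref{eq:biequivariance} is exactly what the others require, so that no generality is lost in Theorem~\ref{thm:main}.

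\begin{proposition}
The formulas $\ver(q_0,q_1)=i_{q_0}(\Ad(q_0,q_1))$ and $\varphi[q_0,q_1]=[q_0,\Ad(q_0,q_1)]$ put weak $1$-forms in bijection with each of the following:
\begin{enumerate}
\item pairs of smooth $G$-equivariant maps $\ver,\hor:P\to P$, with $\ver(p)\cdot\hor(p)=p$, where $\ver$ takes vertical values and fixes vertical pairs;
\item smooth maps $\varphi:P/G\to\tilde G$ over $S$, with $\varphi\circ i=1_{\tilde G}$.
\end{enumerate}
A weak $1$-form satisfies \eqref{eq:biequivariance} if and only if $\hor(q_0,q_1)$ depends only on $(q_0,\pi q_1)$, that is, if and only if $\hor$ is given by a horizontal lift.
\end{proposition}

\begin{proof}
A pair as in (1) has the form $\ver(p)=(q_0,\Ad(p)q_0)$, $\hor(p)=(q_0,\Ad(p)^{-1}q_1)$ for a unique smooth map $\Ad$, and the conditions on the pair are \eqref{eq:weak}. For (2), use the coordinates \eqref{eq:coords}. The first equation in \eqref{eq:weak} says that $\Ad(g_0,g_1)=g_0\,b(g_0^{-1}g_1)\,g_0^{-1}$, where $b=\Ad(e,\cdot)$ is an arbitrary map $G\to G$, and the formula for $\varphi$ says that $\varphi=b$. Both normalizations mean that $b$ is the identity when $r_0=r_1$, and each of $\Ad$ and $\varphi$ is smooth exactly when $b$ is smooth in $(x,u)$.

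Finally, $\Ad(q_0,q_1)^{-1}q_1$ is unchanged under $q_1\mapsto gq_1$ if and only if $\Ad(q_0,gq_1)=g\Ad(q_0,q_1)$. Given \eqref{eq:weak}, this is equivalent to \eqref{eq:biequivariance}.
\end{proof}

\section{Higher-Order Structures Derived from the Discrete Connection}

A horizontal choice of reference points also gives the higher-order isomorphism of \citet[\S5.3]{LeMaWe2005}, whose domain is understood modulo $G$. Let $U^{(k)}\subset S^{k+1}$ and $P^{(k)}\subset Q^{k+1}$ consist of the sequences whose consecutive pairs lie in $U$ and $P$, respectively. Let $k\tilde G$ be the $k$-fold fiber product of $\tilde G$ over $S$.

\begin{corollary}
Given a discrete connection, the map $P^{(k)}/G\to U^{(k)}\times_S k\tilde G$ defined by
\[
[q_0,\dots,q_k]\mapsto\Bigl((\pi q_0,\dots,\pi q_k),\ \bigl([q_0,\Ad(q_l,q_{l+1})]\bigr)_{l=0}^{k-1}\Bigr)
\]
is a bundle isomorphism. Its inverse is
\[
\Bigl((x_0,\dots,x_k),\ ([r_0,g_l])_{l=0}^{k-1}\Bigr)\mapsto[r_0,\ g_0r_1,\ g_1g_0r_2,\ \dots,\ g_{k-1}\cdots g_0r_k],
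\]
where $r_1,\dots,r_k$ are defined by $(r_l,r_{l+1})=h(r_l,x_{l+1})$.
\end{corollary}

\begin{proof}
The map is well-defined by \eqref{eq:biequivariance}. Take $r_0=s(x_0)$, for a local section $s$ through any prescribed point, so that every $r_l$ depends smoothly on $(x_0,\dots,x_k)$. Each orbit has a unique representative $(r_0,u_1r_1,\dots,u_kr_k)$, and the $u_l$ are smooth fiber coordinates. Since $\Ad(r_l,r_{l+1})=e$, the map reads $g_l=u_{l+1}u_l^{-1}$, where $u_0=e$. This has the smooth inverse $u_{l+1}=g_l\cdots g_0$.
\end{proof}

\section{Conclusions and Future Work}

We have obtained the equivalence of the six representations of a discrete connection by evaluating each of them at the identity in a single fiber. Normalization, smoothness, and the conversion formulas then came from three choices of reference pair: a diagonal one, a smooth one, and a horizontal one.

Only local sections and the group operations were used. The proof therefore applies without change to locally trivial topological principal bundles, and to holomorphic ones. If the normalization step is omitted, it gives the same equivalence for unnormalized objects.

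It would be interesting to see whether horizontal reference points also shorten the derivation of the reduced equations of discrete mechanics, where one passes repeatedly between these representations.

\end{document}
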